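\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dbar}{\overline\Delta}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\title[Hulls without nearby finitely sheeted surfaces]{Polynomial hulls without\\ nearby finitely sheeted Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a compact subset of $\C^2$ over the unit circle whose polynomial hull covers the closed disc and has a neighbourhood containing no finitely sheeted Riemann surface over the disc. This answers Problem~11.2.1 of the Several Complex Variables Problem List in the negative. The obstruction is a sheet count that survives thickening, and it also shows that the complement of a generic pseudoconvex open subset of $\C^2$ carries no nonzero positive closed $(1,1)$-current, even locally.
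\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $(z,w)$ be the coordinates on $\C^2$ and let $\pi(z,w)=z$. Write $\Delta_r=\{|z|<r\}$ and $\Delta=\Delta_1$. For $X\subset\C^2$, put $X_z=\{w:(z,w)\in X\}$ and $X|_D=X\cap\pi^{-1}(D)$. The \emph{polynomial hull} of a compact set $Y\subset\C^2$ is
\[
 \widehat Y=\{y\in\C^2:|P(y)|\le\max_Y|P|\text{ for every polynomial }P\}.
\]
A \emph{finitely sheeted Riemann surface} over a domain $D\subset\C$ is a nonempty analytic curve in $D\times\C$ on which $\pi$ is a proper map to $D$. More generally, a \emph{horizontal current} over $D$ is a nonzero positive closed $(1,1)$-current on $D\times\C$ whose support is proper over $D$.

Suppose that $Y\subset\partial\Delta\times\C$ and that $\widehat Y$ has points over $\Delta$. When the fibres of $Y$ are convex, Alexander--Wermer \cite{AW85} and S{\l}odkowski \cite{Sl86a} showed that $\widehat Y|_\Delta$ is a union of holomorphic graphs. Forstneri\v c \cite{Fo88} treated smooth families of Jordan curves, and S{\l}odkowski \cite{Sl89} obtained the same conclusion for simply connected continua. For disconnected fibres, Wermer \cite{We82} found a hull that contains no analytic disc, as Stolzenberg \cite{St63} had done earlier for sets not lying over the circle. Wermer's hull is nevertheless a limit of finitely sheeted surfaces, and examples of its kind carry positive closed currents \cite{DS95,Du10}. The approximation of singularity sets by analytic varieties was studied in \cite{AW83}.

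Problem~11.2.1 of the list compiled by Buzzard, Forn{\ae}ss, Gavosto and Krantz \cite{List} asks whether every open neighbourhood of $\widehat Y$ contains a finitely sheeted Riemann surface over $\Delta$. The question has content only when $\widehat Y$ has points over $\Delta$. We prove that the answer is negative in that case.

\begin{theorem}\label{thm:main}
For every $d>0$ there are a compact set $Y\subset\partial\Delta\times\C$ and an open neighbourhood $U$ of $\widehat Y$ with the following properties.
\begin{enumerate}
\item Every fibre $Y_z$, $|z|=1$, is a Cantor set of Hausdorff dimension less than $d$.
\item The hull $\widehat Y$ projects onto $\Dbar$.
\item No horizontal current over $\Delta$ has its support in $U$. In particular, $U$ contains no finitely sheeted Riemann surface over $\Delta$.
\end{enumerate}
Every compact set $Y'\subset\partial\Delta\times\C$ that contains $Y$ and lies in a sufficiently small neighbourhood of $Y$ is also a counterexample, with the same $U$.
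\end{theorem}

A closed set $F\subset\C^2$ is \emph{pseudoconcave} if its complement is pseudoconvex. Let $\mathcal P$ be the space of these sets, with the Hausdorff topology on the sets $F\cup\{\infty\}$ in the one-point compactification of $\C^2$. It is compact and metrisable. In this space, failure of approximation is typical and occurs at every point.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ subset of $\mathcal P$ whose members $F$ have the following property. For every open set $O\subset\C^2$ meeting $F$, no nonzero positive closed $(1,1)$-current on $O$ is supported in $F$, and $F\cap O$ is not a limit of analytic curves in $O$.
\end{theorem}

Here curves $V_k$ converge to $F\cap O$ if every point of $F\cap O$ is a limit of points $y_k\in V_k$ and every compact subset of $O\setminus F$ meets only finitely many $V_k$.

Both theorems rest on one explicit set $K\subset\C^2$. Away from three slits in the $z$-plane, its fibres fall into three clusters. Crossing the $j$th slit exchanges the $j$th cluster with the union of the other two. A finitely sheeted surface near $K$ would therefore have half of its sheets in each of the three clusters, which is impossible. This is an elementary form of the relation between closed currents and invariant transverse measures \cite{Su76}; for other laminations without closed currents, see \cite{FSW11}. Our count needs the surface to be near $K$ only over a certain plane graph.

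The difficulty is that the hull of a piece of $K$ may be much larger than that piece. We restrict $K$ to a thin rectangle around the slits. The hull is then close to $K$ near the boundary and over three short cross-cuts, and these together contain the required graph. For Theorem~\ref{thm:generic}, we approximate a pseudoconcave set by finitely many tubes and insert small copies of $K$ into each of them. The insertion uses extraction of roots, as in Wermer's construction \cite{We82}.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:obstruction} defines $K$ and proves the counting obstruction. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hulls} and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}. Section~\ref{sec:question} records a question that they leave open.

\section{The counting obstruction near a lamination}\label{sec:obstruction}

\subsection{Degrees of horizontal currents}

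Let $T$ be a positive closed $(1,1)$-current on $D\times\C$ with support proper over the domain $D$. Then $\pi_*T$ is a closed positive current of degree zero, hence a constant $\deg T\ge0$. For a finitely sheeted surface, this is the number of sheets.

\begin{lemma}\label{lem:degree}
If $\deg T=0$, then $T=0$. For each $n$, the horizontal currents of degree one supported in $D\times\Dbar_n$ form a weakly sequentially compact set.
\end{lemma}

\begin{proof}
If $\deg T=0$, then $T\wedge i\,dz\wedge d\bar z=0$, and positivity gives $T=\tau\,i\,dz\wedge d\bar z$. Since $T$ is closed, $\tau$ is independent of $w$. Properness of the support forces $\tau=0$.

For the second assertion, let $\chi$ be a real test function on $D$. The degree determines $\int\chi^2T\wedge i\,dz\wedge d\bar z$. Put $a=\int\chi^2T\wedge i\,dw\wedge d\bar w$. Expanding
\[
 \int T\wedge i\partial\bar\partial\bigl(\chi^2|w|^2\bigr)=0
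\]
and applying the Cauchy--Schwarz inequality gives $a\le C+C\sqrt a$, where $C$ depends only on $\chi$ and $n$. Thus the masses are locally bounded. The degree and the support condition pass to weak limits.
\end{proof}

We also need the degree of part of a fibre. Put $S=\supp T$, and let $Z$ be an open and closed subset of $S_z$. Choose a bounded open set $V\subset\C$ with $V\cap S_z=Z$ and $\partial V\cap S_z=\emptyset$. For a small disc $D'$ about $z$, the restriction of $T$ to $D'\times V$, extended by zero, is closed and has proper support over $D'$. Its degree $\deg(T,Z)$ does not depend on $V$ or $D'$. It is additive in $Z$, and
\begin{equation}\label{eq:local-degree}
 \deg(T,S_z)=\deg T,\qquad
 \deg(T,V\cap S_{z'})=\deg(T,Z)\quad(z'\in D').
\end{equation}

\subsection{Three involutions and their lamination}

The following group is of the type used by Whittaker \cite{Wh99} to uniformise hyperelliptic curves. Fix $0<r<1/2$. For $j=1,2,3$, let $B_j$ be the closed disc with centre $c_j=j-2$ and radius $r$, and put
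\[
 \iota_j(x)=c_j+\frac{r^2}{x-c_j},\qquad
 E=\PP^1\setminus(B_1\cup B_2\cup B_3).
\]
The involution $\iota_j$ exchanges the interior and exterior of $B_j$, and $\iota_j(x)=\bar x$ on $\partial B_j$. On the other two discs, $|\iota_j'|\le r^2/(1-r)^2<1$.

Let $\Gamma$ be the group generated by these involutions. Its limit set is
\[
 \Lambda=\bigcap_{k\ge1}\ \bigcup\ \iota_{j_1}\cdots\iota_{j_{k-1}}(B_{j_k}),
\]
where the union is over the $3\cdot2^{k-1}$ sequences with distinct consecutive indices. Thus $\Lambda$ is a Cantor subset of $\R$, disjoint from $\overline E$, and
\begin{equation}\label{eq:dimension}
 \dim_H\Lambda\le\frac{\log2}{2\log((1-r)/r)}.
\end{equation}
The sets $\Lambda_j=\Lambda\cap B_j$ partition $\Lambda$ and satisfy
\begin{equation}\label{eq:pingpong}
 \iota_j(\Lambda_j)=\Lambda\setminus\Lambda_j.
\end{equation}
By Klein's combination theorem \cite[Chapter~VII]{Ma88}, the translates of $\overline E$ form a locally finite tiling of $\Omega=\PP^1\setminus\Lambda$. Two distinct points of $\overline E$ are equivalent exactly when they are conjugate points of one circle $\partial B_j$. The only points of $\overline E$ with nontrivial stabiliser are the six points $c_j\pm r$, and their stabilisers have order two.

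Let $\varphi$ map the Jordan domain $E\cap\{\operatorname{Im}x>0\}$ conformally onto the upper half-plane, with $\varphi(\infty)=\infty$. Reflection in $\R$ extends it to a biholomorphism
\[
 \varphi:E\longrightarrow\PP^1\setminus(I_1\cup I_2\cup I_3),
\]
where the \emph{slits} $I_j=\varphi(\partial B_j)$ are disjoint compact real intervals. The map is continuous on $\overline E$ and commutes with conjugation, so $\varphi\circ\iota_j=\varphi$ on $\partial B_j$. By Morera's theorem, it extends to a $\Gamma$-invariant meromorphic function on $\Omega$. Its fibres are the $\Gamma$-orbits. Hence its poles are simple, and its critical points are simple and form the orbits of the points $c_j\pm r$. The critical values are the six endpoints of the slits. Denote their set by $A$, and put $p(z)=\prod_{a\in A}(z-a)$.

For $x\in\Omega\setminus\Gamma\infty$ and $\zeta\in\Lambda$, define
\begin{equation}\label{eq:omega}
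 \omega(x,\zeta)=\frac{p(\varphi(x))}{\varphi'(x)}
 \left(\frac1{x-\zeta}+\frac{\varphi''(x)}{2\varphi'(x)}\right),
\end{equation}
and let $K\subset\C^2$ be the set of all points $(\varphi(x),\omega(x,\zeta))$.

\begin{proposition}\label{prop:K}
The function $\omega$ is continuous, is holomorphic in $x$, and satisfies
\begin{equation}\label{eq:invariance}
 \omega(\gamma x,\gamma\zeta)=\omega(x,\zeta)\quad(\gamma\in\Gamma),
 \qquad \omega(\bar x,\zeta)=\overline{\omega(x,\zeta)}.
\end{equation}
The set $K$ is closed, and $|w|\le C(1+|z|)^5$ on $K$. For $z\notin A$, the fibre $K_z$ is a M\"obius image of $\Lambda$; for $z\in A$, it is a point. All fibres are polynomially convex.
\end{proposition}

\begin{proof}
At a critical point of $\varphi$, the function $p\circ\varphi$ has a double zero and $\varphi'$ has a simple zero. Thus \eqref{eq:omega} is regular there, and its value is independent of $\zeta$.

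For a M\"obius map $\gamma$, we have $(\gamma x-\gamma\zeta)^2=\gamma'(x)\gamma'(\zeta)(x-\zeta)^2$. For $\gamma\in\Gamma$, we also have $\varphi'(\gamma x)\gamma'(x)=\varphi'(x)$. Logarithmic differentiation in $x$ gives
\[
 \frac{\gamma'(x)}{\gamma x-\gamma\zeta}
 =\frac1{x-\zeta}+\frac{\gamma''(x)}{2\gamma'(x)},\qquad
 \gamma'(x)\frac{\varphi''}{\varphi'}(\gamma x)
 =\frac{\varphi''}{\varphi'}(x)-\frac{\gamma''(x)}{\gamma'(x)}.
\]
The terms containing $\gamma''$ cancel in \eqref{eq:omega}, which proves the first identity in \eqref{eq:invariance}. The second holds because $\varphi$, $p$ and $\zeta$ are real.

It follows that $K_{\varphi(x)}=\omega(x,\Lambda)$. Since $\varphi:\overline E\setminus\{\infty\}\to\C$ is proper and surjective, $K$ is closed and bounded over compact sets. As $x\to\infty$, we have $\varphi=cx+O(1)$, $\varphi'\to c\ne0$ and $\varphi''=O(x^{-3})$. Hence $\omega=O(|x|^5)$.

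For $\varphi(x)\notin A$, the map $\zeta\mapsto\omega(x,\zeta)$ is a M\"obius transformation that is finite on $\Lambda$. The fibre is therefore a Cantor subset of a line or circle. Its complement is connected, so it is polynomially convex.
\end{proof}

\subsection{The obstruction}

For $x\in E^*:=\overline E\cap\varphi^{-1}(\C\setminus A)$, the three sets $X_j(x)=\omega(x,\Lambda_j)$ are disjoint and vary continuously. Put
\[
 \delta(x)=\tfrac12\min_{i\ne j}\dist\bigl(X_i(x),X_j(x)\bigr),\qquad
 N_j(x)=\{w:\dist(w,X_j(x))<\delta(x)\}.
\]
The open sets $N_j(x)$ are pairwise disjoint. By \eqref{eq:invariance}, $\delta(\bar x)=\delta(x)$. Thus $\delta$, like $K_z$, depends continuously on $z=\varphi(x)\in\C\setminus A$, and
\[
 N=\{(z,w):z\notin A,\ \dist(w,K_z)<\delta(z)\}
\]
is an open neighbourhood of $K|_{\C\setminus A}$. Its fibre over $\varphi(x)$ is $N_1(x)\cup N_2(x)\cup N_3(x)$.

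If $x\in E^*\cap\partial B_j$, then $\bar x=\iota_j(x)$. Equations \eqref{eq:pingpong} and \eqref{eq:invariance} give $X_j(\bar x)=K_{\varphi(x)}\setminus X_j(x)$, and therefore
\begin{equation}\label{eq:exchange}
 N_j(\bar x)=\bigcup_{i\ne j}N_i(x).
\end{equation}

Let $R$ be a closed rectangle, with sides parallel to the axes, whose interior contains the slits. Let $b_j$ be the midpoint of $I_j$, and define the graph
\[
 \Sigma(R)=\partial R\cup\bigcup_{j=1}^3\{z\in R:\operatorname{Re}z=b_j\}.
\]
It is disjoint from $A$.

\begin{proposition}\label{prop:obstruction}
Let $D$ be a domain containing $\Sigma(R)$. No horizontal current $T$ over $D$ satisfies $(\supp T)|_{\Sigma(R)}\subset N$.
\end{proposition}

\begin{proof}
Suppose that $T$ does, and put $S=\supp T$. The set $\widetilde\Sigma=\overline E\cap\varphi^{-1}(\Sigma(R))$ is connected. Indeed, $\partial R$ lifts to a closed curve in $E$. The two halves of the $j$th cross-cut lift to arcs joining this curve to conjugate points $x_j,\bar x_j\in\partial B_j$.

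For $x\in\widetilde\Sigma$, set
\[
 m_j(x)=\deg\bigl(T,S_{\varphi(x)}\cap N_j(x)\bigr).
\]
Choose open sets $V_j\Subset N_j(x)$ whose union contains $S_{\varphi(x)}$. For $x'$ near $x$, we still have $\overline V_j\subset N_j(x')$ and $S_{\varphi(x')}\subset V_1\cup V_2\cup V_3$. By \eqref{eq:local-degree}, $m_j$ is locally constant, and hence constant on $\widetilde\Sigma$.

Equation \eqref{eq:exchange} at $x_j$ now gives $m_j=\deg T-m_j$. Consequently
\[
 \deg T=m_1+m_2+m_3=\tfrac32\deg T.
\]
Thus $\deg T=0$, and Lemma~\ref{lem:degree} gives $T=0$, a contradiction.
\end{proof}

\section{Hulls over thin rectangles}\label{sec:hulls}

To apply Proposition~\ref{prop:obstruction}, we must keep a polynomial hull inside $N$ over a graph $\Sigma(R)$. We use the following standard peak-point argument twice.

\begin{lemma}\label{lem:peak}
Let $Q\subset\C$ be compact and convex, let $X\subset Q\times\C$ be compact, and let $z_0\in\partial Q$. If $X_{z_0}$ is polynomially convex, then $(\widehat X)_{z_0}=X_{z_0}$.
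\end{lemma}

\begin{proof}
Choose $z_1\notin Q$ whose nearest point in $Q$ is $z_0$, and put $h(z)=(z_0-z_1)/(z-z_1)$. Then $h(z_0)=1$ and $|h|<1$ elsewhere on $Q$. By Runge's theorem, $h$ is a uniform limit of polynomials on $Q$. Given $w_0\notin X_{z_0}$, choose a polynomial $g$ with $g(w_0)=1$ and $|g|<1/2$ on $X_{z_0}$. For large $k$, the function $h(z)^kg(w)$ has modulus at most $1/2$ on $X$ and equals $1$ at $(z_0,w_0)$. Hence $(z_0,w_0)\notin\widehat X$.
\end{proof}

Choose $\ell$ such that $(-\ell,\ell)$ contains the slits. For $\eta\ge0$, put
\[
 Q_\eta=\{z:|\operatorname{Re}z|\le\ell,\ |\operatorname{Im}z|\le\eta\},
 \qquad L_\eta=\widehat{K|_{Q_\eta}}.
\]
Since $Q_\eta$ is convex, $\pi(L_\eta)=Q_\eta$.

\begin{proposition}\label{prop:thin}
For $\eta>0$, the set $L_\eta$ is the polynomial hull of $K|_{\partial Q_\eta}$. If $\eta$ is sufficiently small, there is a rectangle $R\subset\operatorname{int}Q_\eta$, with the slits in its interior, such that $L_\eta|_{\Sigma(R)}\subset N$.
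\end{proposition}

\begin{proof}
Let $P$ be a polynomial, and consider the compact set of $z\in Q_\eta$ over which $|P|$ attains its maximum on $K|_{Q_\eta}$. Suppose that the maximum is attained at $(\varphi(x_0),\omega(x_0,\zeta))$, with $\varphi(x_0)$ in the interior of $Q_\eta$. Then $x\mapsto P(\varphi(x),\omega(x,\zeta))$ is constant near $x_0$. Since $\varphi$ is open, our compact set contains a neighbourhood of $\varphi(x_0)$. It must therefore meet $\partial Q_\eta$. This proves the first assertion.

Every point of the segment $Q_0$ is a boundary point. Lemma~\ref{lem:peak} and Proposition~\ref{prop:K} thus give $L_0=K|_{Q_0}$. Taking polynomial hulls commutes with decreasing intersections of compact sets, so
\[
 \bigcap_{\eta>0}L_\eta=K|_{Q_0}.
\]
The compact sets
\[
 \{(z,w)\in L_\eta\setminus N:\operatorname{Re}z\in\{b_1,b_2,b_3\}\}
\]
decrease as $\eta\downarrow0$. Their intersection is empty, because $b_j\notin A$. Hence they are empty for small $\eta$.

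Fix such an $\eta$. A second application of Lemma~\ref{lem:peak} gives
\[
 L_\eta|_{\partial Q_\eta}=K|_{\partial Q_\eta}\subset N.
\]
Thus the compact set $\pi(L_\eta\setminus N)$ avoids both $\partial Q_\eta$ and the three lines $\operatorname{Re}z=b_j$. It avoids $\Sigma(R)$ when $R$ is obtained by shrinking $Q_\eta$ slightly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r$ so that the bound in \eqref{eq:dimension} is less than $d$. Take $\eta$ and $R$ from Proposition~\ref{prop:thin}. Let $f:Q_\eta\to\Dbar$ be the homeomorphic extension of a Riemann map, and put $\Phi(z,w)=(f(z),w)$. By Mergelyan's theorem, both $f$ and $f^{-1}$ are uniform limits of polynomials. Hence $\Phi$ carries polynomial hulls of compact subsets of $Q_\eta\times\C$ to polynomial hulls.

Define
\[
 Y=\Phi(K|_{\partial Q_\eta}),\qquad
 U=\C^2\setminus\Phi\bigl((\Sigma(R)\times\C)\setminus N\bigr).
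\]
The set $U$ is open, and Proposition~\ref{prop:thin} gives $\widehat Y=\Phi(L_\eta)\subset U$. Assertions (1) and (2) follow from Proposition~\ref{prop:K}. A horizontal current over $\Delta$ supported in $U$ would pull back to a horizontal current over $\operatorname{int}Q_\eta$ whose support lies in $N$ over $\Sigma(R)$. Proposition~\ref{prop:obstruction} excludes this, proving (3).

Finally, the hulls of the closed $\varepsilon$-neighbourhoods of $Y$ decrease to $\widehat Y$, so they lie in $U$ for small $\varepsilon$. Any compact $Y'\supset Y$ in such a neighbourhood satisfies $\widehat Y\subset\widehat{Y'}\subset U$.
\end{proof}

\section{Generic pseudoconcave sets}\label{sec:generic}

We use S{\l}odkowski's characterisation \cite{Sl81,Sl86b}: a closed set $F\subset\C^2$ is pseudoconcave if and only if no smooth strictly plurisubharmonic function, defined near a point $y\in F$, has a restriction to $F$ with a local maximum at $y$. Such a maximum can be made strict, and then persists under Hausdorff convergence. Hence $\mathcal P$ is closed in the compact space of all closed sets. The characterisation also shows that a closed set is pseudoconcave if it contains a germ of an analytic curve through each of its points.

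For $F\in\mathcal P$ and an integer $n\ge1$, put
\[
 Z_n(F)=\{z\in\Dbar_n:F_z\cap\Dbar_n\text{ contains a continuum of diameter at least }1/n\}.
\]
For a disc $D\subset\Delta_n$, let $\mathcal G(D,n)$ consist of the sets $F\in\mathcal P$ satisfying both of the following conditions:
\begin{enumerate}
\item[(a)] $\area Z_n(F)<1/n$;
\item[(b)] no horizontal current over $D$ is supported in $F\cap(D\times\Dbar_n)$.
\end{enumerate}

\begin{lemma}\label{lem:open}
The set $\mathcal G(D,n)$ is open in $\mathcal P$.
\end{lemma}

\begin{proof}
A Hausdorff limit of continua is a continuum. Thus $Z_n(F)$ is compact, and every neighbourhood of it contains $Z_n(F')$ for $F'$ near $F$. This proves that (a) is open. If $F_k\to F$ and each $F_k$ violates (b), normalise the corresponding currents to have degree one. Lemma~\ref{lem:degree} gives a limit of degree one supported in $F\cap(D\times\Dbar_n)$, so $F$ violates (b).
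\end{proof}

In the next proof, sums and scalar multiples of sets over the $z$-plane are taken fibre by fibre.

\begin{proposition}\label{prop:dense}
The set $\mathcal G(D,n)$ is dense in $\mathcal P$.
\end{proposition}

\begin{proof}
\emph{Step 1: a finite system of tubes.}
Let $F_0\in\mathcal P$, and let $\psi$ be a smooth strictly plurisubharmonic exhaustion of $\C^2\setminus F_0$. The sets $F=\C^2\setminus\{\psi<c\}$ decrease to $F_0$ as $c\to\infty$, so it is enough to approximate one of them. If $F_0=\C^2$, take $F=\C^2$. Fix $\varepsilon>0$ and an open ball $B$ about the origin containing $\{\psi\le c\}$ and $\Dbar_n\times\Dbar_n$.

For each $y\in F\cap\overline B$, there are a disc $D_y$ centred at $\pi(y)$ and a monic polynomial in $w$, with coefficients holomorphic near $\overline D_y$, whose zero set $C_y$ over $\overline D_y$ satisfies
\[
 y\in C_y,\qquad \operatorname{diam}C_y<\varepsilon,\qquad
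 C_y|_{\partial D_y}\subset\operatorname{int}F.
\]
For $y\in\operatorname{int}F$, take a horizontal disc. Otherwise $y=(z_y,w_y)$ satisfies $\psi(y)=c$. Let $P_y$ be the Levi polynomial of $\psi$ at $y$, normalised by $P_y(y)=0$. By Taylor's formula, $\psi>c$ on a punctured neighbourhood of $y$ in the curve $P_y+(w-w_y)^3=0$. This curve has no vertical component, so Weierstrass preparation gives $C_y$.

Choose $0<\varepsilon_y<\varepsilon$ with $C_y|_{\partial D_y}+2\varepsilon_y\Dbar\subset F$. Finitely many of the open sets $W_y=C_y|_{D_y}+\varepsilon_y\Delta$ cover $F\cap\overline B$. Index their data by $i$, let $d_i$ be the degree of the $i$th polynomial, and put $\Theta=\bigcup_i\partial D_i$.

\emph{Step 2: a replacement for the cross-section of a tube.}
Fix a rectangle $R$ as in Proposition~\ref{prop:obstruction} and a disc $\Delta_a\supset R$. For sufficiently small $\kappa>0$, the set $H^0$ with fibres
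\[
 H^0_s=K_s+\kappa s^6\Dbar
\]
lies in $N$ over $\Sigma(R)$. Thus $H^0$ supports no horizontal current over $\Delta_a$.

By Vitali's covering theorem, there is a finite union $Z\subset\Delta_n\setminus\Theta$ of disjoint closed discs such that $\area(\Delta_n\setminus Z)<1/n$ and $\operatorname{int}Z$ meets $D$. Hilbert's lemniscate theorem \cite[Theorem~5.5.8]{Ra95} gives a polynomial $q_0$ with $\max_Z|q_0|<1<\min_\Theta|q_0|$. Choose $z_0\in D\cap\operatorname{int}Z$ that is neither a zero of $q_0$ nor a branch value of any $C_i$, where values under singular points count as branch values.

Fix $0<\theta<1/2$ with $4\theta\sum_i d_i\varepsilon_i<1/n$. For large $k$, the polynomial $q=(z-z_0)q_0^k$ has a simple zero at $z_0$ and satisfies
\[
 \kappa|q|^6<\theta/2\quad\text{on }Z,\qquad
 \kappa|q|^6>3\quad\text{near }\Theta.
\]
For $0<t\le1$ and an integer $M\ge1$, define
\begin{equation}\label{eq:model}
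 H_z=t^6H^0_{q(z)/t}=t^6K_{q(z)/t}+\kappa q(z)^6\Dbar,
 \qquad G_z=\{w:w^M\in1+H_z\}.
\end{equation}
By Proposition~\ref{prop:K}, the first summand of $H_z$ is bounded by $Ct(t+|q(z)|)^5$. It is therefore locally bounded independently of $t$, and tends to zero locally uniformly as $t\to0$. Fix $M$, independently of $t$, so that $G_z\subset2\Dbar$ on $\bigcup_i\overline D_i$.

For small $t$, we have $H_z\supset2\Dbar$ near $\Theta$ and $H_z\subset\theta\Dbar$ on $Z$. Since $|(1+h)^{1/M}-1|\le2|h|/M$ for $|h|\le1/2$, it follows that
\begin{equation}\label{eq:fat-thin}
 G_z\supset\Dbar\quad\text{near }\Theta,\qquad
 G_z\subset\bigcup_{\xi^M=1}\Bigl(\xi+\frac{2\theta}{M}\Dbar\Bigr)\quad\text{on }Z.
\end{equation}

\emph{Step 3: the approximating set.}
If $z_0\in D_i$, then near $z_0$ the curve $C_i$ is a union of holomorphic graphs $f_{il}$ with distinct values at $z_0$. Choose complex numbers $\lambda_i$ with $|\lambda_i|=\varepsilon_i$ such that the points
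\begin{equation}\label{eq:centres}
 f_{il}(z_0)+\lambda_i\xi\qquad(z_0\in D_i,\ \xi^M=1)
\end{equation}
are pairwise distinct. This holds for a general choice of their arguments and does not involve $t$. Put
\[
 F'=(\C^2\setminus B)\cup\bigcup_i(C_i+\lambda_iG)|_{\overline D_i}.
\]
This set is closed. The fibres of $G$ over the discs $\overline D_i$ are nonempty and lie in $2\Dbar$, so $F'$ is within Euclidean Hausdorff distance $3\varepsilon$ of $F$.

We check that $F'$ contains a curve germ through each of its points. For a point outside $B$, take the complex line through it orthogonal to its radius vector. Through each point of $K$ there is a germ of the form $s\mapsto(z_1+s^m,g(s))$ contained in $K$. This property is preserved by fibrewise sums, multiplication by holomorphic functions, nonconstant holomorphic base change and extraction of roots, after increasing $m$. It therefore holds for $C_i+\lambda_iG$ over the open disc $D_i$.

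Any remaining point lies in $B$ and in $(C_i+\lambda_iG)|_{\partial D_i}\subset F$ for some $i$. It belongs to some $W_j$ and lies over $\Theta$. By \eqref{eq:fat-thin}, it is an interior point of $C_j+\lambda_jG$. Hence $F'\in\mathcal P$.

\emph{Step 4: conditions \textup{(a)} and \textup{(b)}.}
For $z\in Z$, equation \eqref{eq:fat-thin} covers $F'_z\cap\Dbar_n$ by finitely many closed discs whose diameters sum to at most $4\theta\sum_i d_i\varepsilon_i<1/n$. Thus $Z_n(F')\cap Z=\emptyset$, which proves (a).

For small $t$, the map $q/t$ takes a neighbourhood $D_t$ of $z_0$ biholomorphically onto $\Delta_a$. These neighbourhoods shrink to $z_0$, so we may assume $D_t\subset D\setminus\Theta$. Over $D_t$, the set $H$ has size $O(t^6)$. The part of $F'$ in $D_t\times\Dbar_n$ is contained in the images of $H^0|_{\Delta_a}$ under the maps
\[
 (s,h)\longmapsto\bigl(z,\ f_{il}(z)+\lambda_i\xi(1+t^6h)^{1/M}\bigr),
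 \qquad s=q(z)/t.
\]
Each map preserves vertical fibres and is biholomorphic from $\Delta_a\times\{|h|<t^{-6}\}$ onto its image. By \eqref{eq:centres}, for small $t$ the resulting copies of $H^0|_{\Delta_a}$ have their $w$-coordinates in pairwise disjoint closed discs.

A current violating (b) has positive degree over $D_t$, so it is nonzero on one of these copies. Its restriction to that copy gives a horizontal current over $\Delta_a$ supported in $H^0$. This contradicts Step~2 and proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Intersect the sets $\mathcal G(D,n)$, for all $n$ and all discs $D\subset\Delta_n$ with rational centre and radius, with their analogues obtained by exchanging $z$ and $w$. By Lemma~\ref{lem:open}, Proposition~\ref{prop:dense} and Baire's theorem, the intersection is a dense $G_\delta$. Let $F$ belong to it.

Call a vertical or horizontal line \emph{good} if its intersection with $F$ contains no nondegenerate continuum. If the vertical line over $z$ is not good, then $z\in Z_n(F)$ for all large $n$. By (a), almost every vertical line is good, and the same holds for horizontal lines.

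Let $(z_0,w_0)\in F\cap O$ lie on a good vertical line. The locally compact set $F_{z_0}$ has a basis of compact open subsets. Hence there are a disc $D\ni z_0$ and a bounded open set $V\ni w_0$ with
\begin{equation}\label{eq:box}
 \overline D\times\overline V\subset O,\qquad
 F\cap(\overline D\times\partial V)=\emptyset.
\end{equation}
Let $T$ be a positive closed $(1,1)$-current on $O$ supported in $F$. Its restriction to $D\times V$ has proper support over $D$. By (b), its degree is zero, so it vanishes by Lemma~\ref{lem:degree}.

Thus $\supp T$ avoids all good vertical lines and, symmetrically, all good horizontal lines. A local plurisubharmonic potential $u$ of $T$ is therefore harmonic on almost every line of either family. Fubini's theorem gives $u_{z\bar z}=u_{w\bar w}=0$ as distributions. The trace of $T$ vanishes, so $T=0$.

It remains to exclude convergence of curves. We first show that $F\cap O$ meets a good line. Otherwise, take a closed ball $\overline B\subset O$ centred at a point $y_0\in F$. Both coordinate projections of $F\cap\overline B$ have area zero. The Hartogs--Rosenthal theorem \cite[Chapter~II]{Ga69} states that every continuous function on a compact plane set of area zero is a uniform limit of rational functions with poles off the set. It follows that $\exp(-|y-y_0|^2)$ is uniformly approximable on $F\cap\overline B$ by functions $g$ holomorphic near that set. For a close approximation and small $\varepsilon>0$, the function $|g|^2+\varepsilon|y|^2$ attains its maximum on $F\cap\overline B$ inside $B$. This contradicts pseudoconcavity.

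After exchanging the coordinates if necessary, we thus have a box as in \eqref{eq:box} that meets $F$. Suppose that analytic curves $V_k\subset O$ converge to $F\cap O$. For large $k$, the sets $V_k\cap(D\times V)$ are finitely sheeted surfaces over $D$. Divide their integration currents by their degrees. By Lemma~\ref{lem:degree}, a subsequence converges to a horizontal current supported in $F\cap(D\times\overline V)$, contrary to (b).
\end{proof}

\section{An Open Question}\label{sec:question}

The hull in Theorem~\ref{thm:main} contains a holomorphic graph over every small disc that avoids six points, so its obstruction is global. The obstruction in Theorem~\ref{thm:generic} is local, but its proof gives no control of polynomial hulls. We do not know whether the two can be combined while keeping all fibres totally disconnected.

\begin{question}
Is there a compact set $Y\subset\partial\Delta\times\C$ whose hull projects onto $\Dbar$, has only totally disconnected fibres, and supports no horizontal current over any subdisc of $\Delta$?
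\end{question}

\end{document}
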